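\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[table]{xcolor}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,urlcolor=black,linkcolor=black,citecolor=black]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\lpt}{\mathsf{LPT}}

\title{Approximate EFX and PO Allocations of Chores\\ to Symmetric and Asymmetric Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\arraystretch}{1.2}
\maketitle

\begin{abstract}
We study whether a constant-factor approximation of envy-freeness up to any chore (EFX) can be combined with Pareto-optimality (PO) when disutilities are additive and strictly positive. A $2$-EFX allocation always exists for agents with equal weights, but the known constant-factor constructions do not guarantee efficiency outside special cases. We settle the question for agents with arbitrary weights, where the fairness notion is weighted EFX (wEFX), and we answer it for two types of agents with equal weights. We show that:
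\begin{itemize}[leftmargin=*]
\item For every $n\ge 2$ and every $\alpha\ge 1$, some instance with $n$ weighted agents has an exact wEFX allocation but no allocation that is both $\alpha$-wEFX and PO.
\item For two agents whose weights have ratio $\rho$, the best factor compatible with PO lies between $(\rho/2)^{1/3}-1$ and $(\rho/2)^{1/3}+4$. The same bounds hold for goods.
\item For any number of equally weighted agents of two types, a $3$-EFX and PO allocation exists and can be computed in polynomial time. Exact EFX allocations need not exist in this class.
\end{itemize}
The question remains open for equally weighted agents with arbitrarily many types.
\end{abstract}

\section{Introduction}
When indivisible chores are shared among agents, some envy is usually unavoidable, and fairness is expressed through relaxations of envy-freeness. An allocation is envy-free up to one chore (EF1) if an agent's envy vanishes once she drops \emph{some} chore of hers. It is envy-free up to any chore (EFX) if the envy vanishes \emph{whichever} chore she drops \cite{CKMPSW19}. The standard efficiency requirement is Pareto-optimality (PO), which says that no agent can be helped without hurting another. When the agents have different capacities for work, each is given a weight and workloads are compared per unit of weight. This gives the weighted notions wEF1 and wEFX.

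\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|}\hline
Instance & $\alpha$-EFX + PO & $\alpha$-wEFX + PO\\\hline\hline
General additive & ? & \cellcolor{blue!25} no constant $\alpha$, \cref{thm:lower}\\\hline
Two agents & $\alpha=1$, cf.\ \cite{PR20} & \cellcolor{blue!25} $\alpha=(\rho/2)^{1/3}\pm O(1)$, Theorems~\ref{thm:lower} and~\ref{thm:upper}\\\hline
Two-agent-types & \cellcolor{blue!25} $\alpha=3$, \cref{thm:types} & \cellcolor{blue!25} no constant $\alpha$, \cref{thm:lower}\\\hline
Two-chore-types & $\alpha=1$ \cite{TwoChores26} & \\\hline
Bivalued & $\alpha<2$ \cite{LWZ25} & \\\hline
\end{tabular}
\caption{Approximations of EFX and wEFX that are compatible with PO for strictly positive additive disutilities. Here $\rho$ is the ratio of the weights and ? marks an open case. Shaded cells are proved in this paper, and blank cells are not studied here.}\label{tab:results}
\end{table}

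For EF1, efficiency can be had at no loss in fairness. After a series of results on structured instances, such as those with few types of agents or chores \cite{ALRS23,GMQ23,GMQ24}, Mahara \cite{Mah26} proved that wEF1 and PO allocations exist for all additive disutilities.

The situation for EFX is different. He and Tao \cite{HT26} showed that EFX allocations can fail to exist for every $n\ge4$, even with only two types of agents. It is therefore necessary to approximate: in an $\alpha$-EFX allocation, the remaining disutility of an agent is at most $\alpha$ times her disutility for any other bundle. The achievable factor went from $O(n^2)$ \cite{ZW24} to $4$ \cite{GMQ25} and then to $2$ \cite{GM26}, and it cannot be brought below $11/10$ \cite{QFLLC26}. Both constant-factor existence proofs start from an efficient market allocation. They then exchange bundles to repair envy, and the efficiency guarantee is lost in these exchanges. This leaves a basic question.
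\begin{quote}
Is there an absolute constant $\alpha$ such that an $\alpha$-EFX (or, with weights, an $\alpha$-wEFX) and PO allocation always exists?
\end{quote}
The question is meaningful only for strictly positive disutilities, since chores of zero disutility give a trivial counterexample (see \cite{TWYZ25} and \cref{ex:zero}). Positive answers are known for bivalued disutilities \cite{GMQ25,LWZ25} and for two types of chores \cite{TwoChores26}. On the negative side, exact EFX and PO are incompatible for positive bivalued chores \cite{HT26}. For goods with positive values, Mahabadi, Ramakrishnan, and Tarnawski \cite{MRT26} ruled out every factor better than $2/3$ and asked whether any constant factor is compatible with PO. With weights, exact wEFX allocations can fail to exist already for two agents \cite{SHY24}, and wEFX has been studied together with efficiency for binary chores \cite{LWZ26}. To our knowledge, no published result for positive additive disutilities excludes a constant factor, with or without weights. \cref{tab:results} gives a summary.

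\subsection{Our Contributions}
We answer the question in the negative for asymmetric agents, and in the positive for two types of symmetric agents. Let $\rho$ be the ratio of the largest weight to the smallest. We prove the following.
\begin{itemize}[leftmargin=*]
\item For every $n\ge2$, an $\alpha$-wEFX and PO allocation can fail to exist as soon as $\rho\ge 2(\alpha+1)^3$ (\cref{thm:lower}).
\item For two agents, a $\big((\rho/2)^{1/3}+4\big)$-wEFX and PO allocation always exists (\cref{thm:upper}).
\item For two types of symmetric agents, a $3$-EFX and PO allocation can be computed in polynomial time (\cref{thm:types}).
\end{itemize}

\paragraph{Significance.} \cref{thm:lower} shows that the weighted guarantees for EF1 \cite{GMQ24,Mah26} have no analogue for any constant approximation of EFX. Our instances admit exact wEFX allocations, so the entire loss is due to efficiency. Together with \cref{thm:upper}, this determines the optimal factor for two agents up to an additive constant. The bounds carry over to goods (\cref{cor:goods}), which answers the weighted version of the question of \cite{MRT26}. \cref{thm:types} gives a factor that depends neither on the number of agents nor on the disutility values, for a class that contains the counterexample to EFX of \cite{HT26}. We do not resolve the case of symmetric agents with arbitrarily many types.

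\paragraph{Techniques.} An agent who holds a single chore satisfies wEFX however costly that chore is. The known approximation algorithms rely on this, but holding a single chore is not preserved by Pareto improvements. \cref{thm:lower} exploits this with a \emph{ladder} of chores, in which each rung is dominated by the previous rung together with one tiny chore. For \cref{thm:upper} we show that every counterexample contains such a ladder, and that the ladder must be long.

For \cref{thm:types} we sort the chores by the ratio of the two disutilities and search for a pivot, a standard way to obtain efficiency with two types \cite{GMQ23,ALRS23}. As in \cite{GMQ24}, each type is treated as one group whose chores are divided by a sequential rule, and the analysis bounds the effect of giving the group one more chore. Our rule is the longest-processing-time rule \cite{Gra69}. One chore can change its outcome by an unbounded factor, and we describe the only configuration in which this happens (\cref{lem:jump}). We then move the light chores of that configuration to another agent, in the manner of the chore swaps of \cite{GMQ25,GM26}. The result need not be fractionally PO, and no finite factor is compatible with fractional PO (\cref{ex:fpo}). We therefore certify PO by a direct argument (\cref{lem:po}).

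\section{Preliminaries}\label{sec:prelim}
An instance has a set $N=[n]$ of agents and a set $M$ of $m$ indivisible chores. Agent $i$ has a weight $w_i>0$ and an additive disutility function $d_i$. Except in \cref{ex:zero}, we assume $d_i(j)>0$ for all $i\in N$ and $j\in M$. The agents are \emph{symmetric} if all weights are equal. In a \emph{two-agent-type} instance, $N$ is split into nonempty groups $N_A$ and $N_B$ of sizes $n_A$ and $n_B$, whose members have disutility functions $d_A$ and $d_B$ respectively. An \emph{allocation} $\x=(\x_1,\dots,\x_n)$ is a partition of $M$ into possibly empty bundles. We write $S+j$ and $S\setminus j$ for adding and removing a single chore.

\paragraph{Fairness and efficiency notions.} For $\alpha\ge1$, an allocation $\x$ is:
\begin{enumerate}[leftmargin=*]
\item $\alpha$-wEFX if $\frac{d_i(\x_i\setminus j)}{w_i}\le\alpha\cdot\frac{d_i(\x_h)}{w_h}$ for all $i,h\in N$ and all $j\in\x_i$. For symmetric agents we say $\alpha$-EFX, and we omit $\alpha$ when it equals $1$.
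\item Pareto-optimal (PO) if no allocation $\y$ dominates it. Here $\y$ \emph{dominates} $\x$ if $d_i(\y_i)\le d_i(\x_i)$ for all $i$, with at least one strict inequality.
\item Fractionally Pareto-optimal (fPO) if it remains undominated when chores may be split in $\y$.
\end{enumerate}
An agent with at most one chore meets the $\alpha$-wEFX condition automatically. Multiplying a disutility function by a positive constant affects none of these notions.

\paragraph{Payments.} In a two-agent-type instance, let $p(j)=\min\{d_A(j),d_B(j)\}$ be the \emph{payment} for chore $j$, and extend $p$ additively. Then $d_i(S)\ge p(S)$ for every agent $i$ and set $S$. We call a chore \emph{well placed} if its owner's disutility for it equals its payment. The next lemma gives two sufficient conditions for PO.

\begin{lemma}\label{lem:po}
An allocation $\x$ of a two-agent-type instance is PO if one of the following holds.
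\begin{enumerate}[label=(\roman*)]
\item Every chore is well placed.
\item For some $\theta\ge0$, every chore with $p(j)>\theta$ is well placed and is the only chore of its owner. All other agents have the same type, and each of them has disutility at most $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under (i), $\x$ minimizes the sum of the disutilities, so it is PO.

Assume (ii). Let $H=\{j:p(j)>\theta\}$, and let $N_H$ be the set of owners of these chores. Let $\y$ satisfy $d_i(\y_i)\le d_i(\x_i)$ for all $i$. An agent outside $N_H$ cannot hold a chore of $H$ in $\y$, since it would cost her more than $\theta$. Hence
\[
p(H)\le\sum_{i\in N_H}d_i(\y_i)\le\sum_{i\in N_H}d_i(\x_i)=p(H).
\]
So no agent of $N_H$ strictly improves. Since disutilities are positive, these agents also hold no chore outside $H$ in $\y$. The other agents therefore share $M\setminus H$ in both allocations. They have a common disutility function, so their total disutility is unchanged, and none of them strictly improves either.
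\end{proof}

\section{Non-Existence of $\alpha$-wEFX and PO Allocations}\label{sec:lower}
We first show that for asymmetric agents no constant factor is compatible with PO.

\begin{theorem}\label{thm:lower}
Let $n\ge2$, $\alpha\ge1$, and $\rho\ge2(\alpha+1)^3$. There is an instance with $n$ agents, weights in $\{1,\rho\}$, and positive additive disutilities that has a wEFX allocation but no $\alpha$-wEFX and PO allocation.
\end{theorem}

\subsection{Instance Description}
Agent $2$ has weight $\rho$ and every other agent has weight $1$. Put $K=\lfloor\rho/\alpha\rfloor$ and $\eta=1/(K+1)^2$, and note that $K\ge16$. The \emph{core} consists of $K$ \emph{rungs} $g_1,\dots,g_K$ and one more chore $e$. There is also a chore $f_i$ for each agent $i\ge3$. The disutilities are as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
 & $g_t$ & $e$ & $f_h$\\\hline
agent $1$ & $1+2t\eta$ & $\eta$ & $K^2$\\\hline
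agent $2$ & $t$ & $1$ & $K^2$\\\hline
agent $i\ge3$ & $1$ & $1$ & $1/2$ if $h=i$, and $K^2$ otherwise\\\hline
\end{tabular}
\end{center}
The core costs agent $1$ exactly $K+(K^2+K+1)\eta<K+1$, and it costs every agent less than $K^2-1$.

Give $g_K$ to agent $1$, the rest of the core to agent $2$, and $f_i$ to agent $i$. Only agent $2$ has more than one chore. Her disutility per unit of weight is at most $K^2/\rho\le K$, while every other bundle costs her at least $K$. Thus this allocation is wEFX.

\subsection{Analysis of the Instance}
Suppose that $\x$ is $\alpha$-wEFX and PO. We first reduce to the first two agents.

\begin{lemma}\label{lem:inert}
Every bundle of $\x$ is nonempty, and $\x_i=\{f_i\}$ for all $i\ge3$.
\end{lemma}
\begin{proof}
Since $m>n$, some agent has two chores. She would violate $\alpha$-wEFX toward an empty bundle, so no bundle is empty.

Let $I$ be the set of agents $i\ge3$ with $f_i\notin\x_i$, and suppose that $I\ne\emptyset$. Fix $i_0\in I$ and let $o$ be the owner of $f_{i_0}$. Move $f_i$ to $i$ for every $i\in I$, and give $o$ all the core chores held by agents of $I$. Each $i\in I\setminus\{o\}$ had disutility at least $1$ and now has $1/2$. Agent $o$ had disutility at least $K^2$. She now holds only core chores and possibly $f_o$, so her disutility is below $K^2$. All other agents can only lose chores. This contradicts PO, so $f_i\in\x_i$ for all $i\ge3$.

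Finally, suppose that an agent $i\ge3$ also holds a core chore. Since $\x_1$ contains a core chore too, $\x_2$ consists of at most $K-1$ core chores. Then $d_i(\x_i\setminus f_i)\ge1>\alpha(K-1)/\rho\ge\alpha\,d_i(\x_2)/\rho$, which contradicts $\alpha$-wEFX.
\end{proof}

\begin{proof}[Proof of \cref{thm:lower}]
By \cref{lem:inert}, $\x_1$ and $\x_2$ partition the core and are nonempty. There are three possibilities for $\x_1$.

\paragraph{Case 1.} Suppose $|\x_1|\ge2$. Then $\x_1$ contains a rung and another chore $j$. Thus $d_1(\x_1\setminus j)>1$ and $d_1(\x_2)<K$. Since $\alpha K/\rho\le1$, agent $1$ violates $\alpha$-wEFX.

\paragraph{Case 2.} Suppose $\x_1=\{g_t\}$ with $t\ge2$. Exchange $g_t$ for $\{g_{t-1},e\}$. The disutility of agent $1$ drops by $\eta$, and that of agent $2$ does not change. This contradicts PO.

\paragraph{Case 3.} Suppose $\x_1=\{g_1\}$ or $\x_1=\{e\}$. Then $d_2(\x_1)=1$. Let $j$ be the other one of these two chores, so that $d_2(\x_2\setminus j)=K(K+1)/2-1$. The bound on $\rho$ gives $\rho/\alpha-1\ge2\alpha^2+6\alpha$, and hence
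\[
\frac{K(K+1)}2>\frac12\cdot\frac{\rho}{\alpha}\Big(\frac\rho\alpha-1\Big)\ge\alpha\rho+3\rho>\alpha\rho+1.
\]
Therefore $d_2(\x_2\setminus j)/\rho>\alpha\,d_2(\x_1)$, and agent $2$ violates $\alpha$-wEFX.

\medskip\noindent Each case is impossible, so no such $\x$ exists.
\end{proof}

The construction also applies when an agent may drop any $k$ chores; see \cref{ex:k}.

\section{The Optimal Factor for Two Agents}\label{sec:upper}
We now show that for two agents the ladder of \cref{sec:lower} is the worst case, up to an additive constant.

\begin{theorem}\label{thm:upper}
Every instance with two agents, weights $w_1=1$ and $w_2=\rho\ge1$, and positive additive disutilities has an $\alpha$-wEFX and PO allocation for $\alpha=(\rho/2)^{1/3}+4$.
\end{theorem}

Scale the disutilities so that $d_1(M)=d_2(M)=T$, where $T=1+\rho$. We identify an allocation with the bundle $S$ of agent $1$. Thus $S'$ dominates $S$ exactly when $d_1(S')\le d_1(S)$ and $d_2(S')\ge d_2(S)$, with one inequality strict.

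\subsection{Analysis: Overview}
Nearly equal weights are handled by the following chore version of a leximin argument of Plaut and Roughgarden \cite{PR20}.

\begin{lemma}\label{lem:leximin}
A $\rho$-wEFX and PO allocation exists.
\end{lemma}

We may therefore assume $\rho>\alpha>4$. Define
\[
U=\frac{\alpha T}{\rho+\alpha},\qquad L=\frac{T}{1+\alpha\rho}.
\]
The condition $d_1(S)\le U$ is equivalent to $d_1(S)\le\alpha\,d_1(M\setminus S)/\rho$. The condition $d_2(S)\ge L$ is equivalent to $d_2(M\setminus S)/\rho\le\alpha\,d_2(S)$. A set that meets both conditions is therefore $\alpha$-wEFX, and so is every set that dominates it. A single chore that meets the second condition is also $\alpha$-wEFX. Hence, if \cref{thm:upper} fails, then:
\begin{enumerate}[label=(F\arabic*)]
\item No set $S$ has both $d_1(S)\le U$ and $d_2(S)\ge L$.
\item For every chore $g$ with $d_2(g)\ge L$, the set $\{g\}$ is dominated.
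\end{enumerate}
We assume (F1) and (F2) and derive a contradiction. Put
\[
\sigma=\frac{\alpha L}{U},\qquad\gamma=\frac{\sigma}{\alpha-1}=\frac{L}{(1-1/\alpha)U},\qquad s=\sigma+3\gamma .
\]
We have $L/U=\frac{\rho+\alpha}{\alpha(1+\alpha\rho)}<2/\alpha^2$, so
\begin{equation}\label{eq:small}
\sigma<\frac2\alpha<\frac12\qquad\text{and}\qquad s=\frac{\alpha+2}{\alpha-1}\,\sigma<\frac4\alpha<1.
\end{equation}
Call a chore $g$ \emph{heavy} if $\gamma\,d_1(g)>L$, that is, if $d_1(g)>(1-1/\alpha)U$. Call it \emph{light} otherwise. The \emph{ratio} of $g$ is $R(g)=d_2(g)/d_1(g)$. We first show that light chores contribute little to $d_2$.

\begin{lemma}\label{lem:light}
Every set $S$ of light chores satisfies $d_2(S)<\sigma\,d_1(S)+L$.
\end{lemma}

Consequently, a set that dominates a heavy chore must contain another heavy chore of almost the same ratio. Say that $g'$ \emph{precedes} $g$ if $d_1(g')<d_1(g)$, or if $d_1(g')=d_1(g)$ and $d_2(g')>d_2(g)$. This is a strict partial order.

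\begin{lemma}\label{lem:descent}
If $g$ is heavy and $R(g)\ge\sigma+\gamma$, then some heavy chore $g'$ precedes $g$ and has $R(g')>R(g)-\gamma$.
\end{lemma}

Repeating this step produces a ladder of heavy chores whose ratios descend from about $1$ or more to about $0$, in steps shorter than $\gamma$. Such a ladder carries a large part of the total disutility.

\begin{lemma}\label{lem:mass}
$T>2(1-s)L/\gamma^2$.
\end{lemma}

\begin{proof}[Proof of \cref{thm:upper}]
Let $\delta=\alpha/\rho<1$. Then
\[
\frac{U^2}{L}=\frac{\alpha^2T(1+\alpha\rho)}{(\rho+\alpha)^2}>\frac{\alpha^3T}{\rho(1+\delta)^2}.
\]
Since $L/\gamma^2=(1-1/\alpha)^2U^2/L$, \cref{lem:mass} and \eqref{eq:small} give
\[
\rho(1+\delta)^2>2\Big(1-\frac4\alpha\Big)\Big(1-\frac1\alpha\Big)^2\alpha^3=2(\alpha-4)(\alpha-1)^2 .
\]
Write $\beta=(\rho/2)^{1/3}$, so that $\alpha=\beta+4$ and $\beta>3/4$. The left side is at most $\rho(1+3\delta)=2\beta^3+3\beta+12$. The right side equals $2\beta^3+12\beta^2+18\beta$. Hence $12>12\beta^2+15\beta$, which is false for $\beta>3/4$.
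\end{proof}

\subsection{Analysis: Proofs}
\begin{proof}[Proof of \cref{lem:leximin}]
Choose an allocation $\x$ that minimizes the larger of the two disutilities and, subject to this, their sum. It is PO. Suppose that $d_i(\x_i\setminus j)>d_i(\x_h)$ for some $j\in\x_i$, where $h$ is the other agent. Then $d_i(\x_i)>T/2$, and both $\x_i\setminus j$ and $\x_h+j$ cost agent $i$ less than $\x_i$ does. Let $h$ take whichever of these two sets is cheaper for her, at a cost of at most $T/2$, and give the other set to $i$. Both disutilities are now below $d_i(\x_i)$, a contradiction. So $d_i(\x_i\setminus j)\le d_i(\x_h)$ always holds, and this implies $\rho$-wEFX.
\end{proof}

\begin{proof}[Proof of \cref{lem:light}]
Let $S'=\{j\in S:R(j)>\sigma\}$. Since $d_2(S\setminus S')\le\sigma\,d_1(S)$, it suffices to show that $d_2(S')<L$. If not, take an inclusion-minimal $B\subseteq S'$ with $d_2(B)\ge L$, and any $j\in B$. Then $\sigma\,d_1(B\setminus j)\le d_2(B\setminus j)<L$, so $d_1(B\setminus j)<U/\alpha$. As $j$ is light, $d_1(B)<U$. This contradicts (F1).
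\end{proof}

\begin{proof}[Proof of \cref{lem:descent}]
We have $d_2(g)\ge\gamma\,d_1(g)>L$, so by (F2) some set $S$ dominates $\{g\}$. Let $S_H$ and $S_L$ be its heavy and light parts. If $S_H=\emptyset$, then \cref{lem:light} gives
\[
d_2(S)<\sigma\,d_1(g)+L<(\sigma+\gamma)\,d_1(g)\le d_2(g),
\]
which is impossible. Hence $S_H\neq\emptyset$, and so $L<\gamma\,d_1(S_H)$. Observe that:
\[
d_2(S_H)\ge d_2(g)-d_2(S_L)>R(g)\,d_1(g)-\sigma\,d_1(S_L)-L\ge R(g)\,d_1(S_H)-L>(R(g)-\gamma)\,d_1(S_H),
\]
where the second inequality is \cref{lem:light}, and the third uses $d_1(g)\ge d_1(S_H)+d_1(S_L)$ and $R(g)\ge\sigma$. Thus some $g'\in S_H$ has $R(g')>R(g)-\gamma$.

Moreover, $d_1(g')\le d_1(S)\le d_1(g)$. If $d_1(g')=d_1(g)$, then $S=\{g'\}$ because disutilities are positive, and domination forces $d_2(g')>d_2(g)$. In either case $g'$ precedes $g$.
\end{proof}

\begin{proof}[Proof of \cref{lem:mass}]
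Let $H$ be the set of heavy chores and let $X=d_1(H)\le T$. The set $H$ is nonempty. Otherwise \cref{lem:light} would give $T<\sigma T+L$, whereas $\sigma<1/2$ and $L<T/2$. Applying \cref{lem:light} to $M\setminus H$ gives $T-d_2(H)<(T-X)+L$, that is,
\begin{equation}\label{eq:heavy}
d_2(H)>X-L .
\end{equation}
Let $R^*$ be the largest ratio of a heavy chore. Then $R^*\ge d_2(H)/X>1-L/X>1-\gamma$. Put $J=\lfloor(R^*-\sigma)/\gamma\rfloor$. Since $s<1$, we have $R^*-\sigma>2\gamma$ and hence $J\ge2$.

Start from a heavy chore of ratio $R^*$, and apply \cref{lem:descent} for as long as the current ratio is at least $\sigma+\gamma$. Each new chore precedes the previous one, so the sequence is finite. It ends at a ratio below $\sigma+\gamma$. For $t\in[J]$ let $z_t=R^*-(t-1)\gamma$, so that $\sigma+\gamma\le z_t\le R^*$. Let $h_t$ be the first chore of the sequence whose ratio is below $z_t$. The chore just before it has ratio at least $z_t$, so $R(h_t)\in(z_t-\gamma,z_t)$. These intervals are disjoint, so $h_1,\dots,h_J$ are distinct. Furthermore,
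\[
d_1(h_t)\,(R^*-R(h_t))\ge(t-1)\gamma\,d_1(h_t)\ge(t-1)L .
\]
Summing over $t$ and using \eqref{eq:heavy},
\[
\frac{J(J-1)}2\,L\le\sum_{g\in H}d_1(g)\,(R^*-R(g))=R^*X-d_2(H)<(R^*-1)X+L .
\]
Let $u=\sigma+(J+1)\gamma$, which exceeds $R^*$. The last display yields $\frac{(J+1)(J-2)}2L<(u-1)X$. Its left side is nonnegative, so $u>1$. Finally, $(J-2)\gamma=u-s=(u-1)+(1-s)$, and therefore
\[
(u-1)T>\frac{(J-2)^2}{2}\,L=\frac{(u-s)^2}{2\gamma^2}\,L\ge\frac{2(u-1)(1-s)}{\gamma^2}\,L .
\]
Dividing by $u-1$ proves the lemma.
\end{proof}

\paragraph{Goods.} For goods with additive valuations $v_i$, call $\x$ $\alpha$-wEFX if $v_i(\x_h\setminus j)/w_h\le\alpha\,v_i(\x_i)/w_i$ for all $i,h$ and all $j\in\x_h$. The usual convention for goods calls this a $1/\alpha$ approximation.

\begin{corollary}\label{cor:goods}
Let $\alpha^*(\rho)$ be the infimum of the factors $\alpha\ge1$ for which every positive additive two-agent instance with weight ratio $\rho$ has an $\alpha$-wEFX and PO allocation. For chores and for goods,
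\[
(\rho/2)^{1/3}-1\le\alpha^*(\rho)\le(\rho/2)^{1/3}+4 .
\]
\end{corollary}
\begin{proof}
For chores, the upper bound is \cref{thm:upper}. The lower bound is trivial when it is below $1$, and otherwise it is \cref{thm:lower} with $\alpha=(\rho/2)^{1/3}-1$.

Given a goods instance, set $d_1=v_2$ and $d_2=v_1$ and keep the weights. For a fixed allocation, the goods condition of agent $2$ is the chores condition of agent $1$, and the goods condition of agent $1$ is the chores condition of agent $2$. In both instances, $S'$ dominates $S$ exactly when $v_2(S')\le v_2(S)$ and $v_1(S')\ge v_1(S)$, with one inequality strict. So the two problems have the same solutions.
\end{proof}

\section{$3$-EFX and PO Allocations in Two-Agent-Type Instances}\label{sec:types}
We now turn to symmetric agents. With two types of agents a constant factor is compatible with PO, regardless of the number of agents.

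\begin{theorem}\label{thm:types}
In every two-agent-type instance with symmetric agents and positive additive disutilities, a $3$-EFX and PO allocation exists and can be computed in polynomial time.
\end{theorem}

\subsection{Algorithm Description}
\paragraph{Dividing chores within a group.} For $X\in\{A,B\}$ and $S\subseteq M$, the rule $\lpt_X(S)$ considers the chores of $S$ in non-increasing order of $d_X$. It gives each one to a member of $N_X$ whose current disutility is least. The \emph{level} $\ell_X(S)$ is the least disutility of a member of $N_X$ at the end. The level is $0$ if some bundle is empty.

\paragraph{Choosing the pivot.} Sort the chores as $j_1,\dots,j_m$ so that $r_t=d_A(j_t)/d_B(j_t)$ is non-decreasing. Let $t$ be the least index in $[m]$ with
\begin{equation}\label{eq:pivot}
\ell_A(\{j_1,\dots,j_t\})\ge r_t\cdot\ell_B(\{j_{t+1},\dots,j_m\}).
\end{equation}
Such an index exists because the right side is $0$ for $t=m$. We call $g=j_t$ the \emph{pivot}, and we let $S_A$ and $S_B$ be the sets of chores before and after it. We multiply $d_B$ by $r_t$, which does not affect the bundles of $\lpt_B$, and define payments as in \cref{sec:prelim}. Now $p=d_A$ on $S_A+g$ and $p=d_B$ on $S_B+g$, so the pivot is well placed in either group. In the new scale, put
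\[
a=\ell_A(S_A),\qquad a'=\ell_A(S_A+g),\qquad b=\ell_B(S_B),\qquad b'=\ell_B(S_B+g).
\]

\paragraph{Choosing the allocation.} \cref{alg:types} first tries to give the pivot to the group with the lower level. This fails only if the pivot makes that level jump. The set $S_X$ of such a group splits into $n_X-1$ costly chores $H_X$ and a light remainder $L_X$ (\cref{lem:jump}). If $L_X$ is costly for the other type, it can serve as a bundle of its own. Otherwise an agent of the other type can absorb it, and every member of $N_X$ takes a single chore.

\begin{algorithm}[t]
\caption{$3$-EFX and PO for two-agent-type instances}\label{alg:types}
\textbf{Input:} A two-agent-type instance with symmetric agents\\
\textbf{Output:} A $3$-EFX and PO allocation
\begin{algorithmic}[1]
\State Compute the pivot $g$, rescale $d_B$, and compute $S_A,S_B,a,a',b,b'$
\State Exchange the names $A$ and $B$ if necessary, so that $a\le b$
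\If{$a'\le3b$}
  \State \Return $\lpt_A(S_A+g)$ and $\lpt_B(S_B)$ \Comment{Case 1}
\EndIf
\State Split $S_A$ into $H_A$ and $L_A$ as in \cref{lem:jump}
\If{$b'\le3b$}
  \If{$d_B(L_A)\ge b$} \Comment{Case 2a}
    \State Give $L_A$ to one agent of $N_A$, and one chore of $H_A$ to each of the others
    \State \Return these bundles and $\lpt_B(S_B+g)$
  \Else \Comment{Case 2b}
    \State Give one chore of $H_A+g$ to each agent of $N_A$
    \State \Return these bundles and $\lpt_B(S_B)$, with $L_A$ added to a cheapest bundle of $N_B$
  \EndIf
\EndIf
\State Split $S_B$ into $H_B$ and $L_B$ as in \cref{lem:jump}
\State Let $h$ be a chore of least payment in $(H_A\cup H_B)+g$, and let $P=p(h)$
\State Exchange the names $A$ and $B$ if necessary, so that $h\in H_A+g$
\If{$d_A(L_B)\ge P/2$} \Comment{Case 3a}
  \State Give one chore of $H_A+g$ to each agent of $N_A$, and add $L_A$ to the bundle of $h$
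  \State Give $L_B$ to one agent of $N_B$, and one chore of $H_B$ to each of the others
\Else \Comment{Case 3b}
  \State Give $L_A\cup L_B$ to one agent of $N_A$, and one chore of $H_A$ to each of the others
  \State Give one chore of $H_B+g$ to each agent of $N_B$
\EndIf
\State \Return the resulting allocation
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of \cref{alg:types}: Overview}
We begin with a standard property of the rule used within a group.

\begin{lemma}\label{lem:lpt}
Let $Y$ be a bundle of $\lpt_X(S)$ and let $\ell=\ell_X(S)$. Then $d_X(Y\setminus j)\le\ell$ for all $j\in Y$. If $|Y|\ge2$, then every chore of $Y$ has disutility at most $\ell$, and $d_X(Y)\le2\ell$.
\end{lemma}

The next lemma identifies the only way in which one chore can more than triple a level.

\begin{lemma}\label{lem:jump}
Let $g\notin S$, $\ell=\ell_X(S)$, and $\ell'=\ell_X(S+g)$. Put $H_X=\{j\in S:d_X(j)>\ell\}$ and $L_X=S\setminus H_X$. If $\ell'>3\ell$, then $|H_X|=n_X-1$, $d_X(L_X)=\ell$, and $d_X(j)\ge\ell'-\ell$ for every $j\in H_X+g$.
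\end{lemma}

Whichever group receives the pivot has a level at least as high as the other group. This statement is symmetric in $A$ and $B$, so it survives the renaming in Line 2.

\begin{lemma}\label{lem:cross}
$a\le b'$ and $b\le a'$.
\end{lemma}

These three facts, together with \cref{lem:po}, yield the guarantee.

\begin{lemma}\label{lem:cases}
\cref{alg:types} returns a $3$-EFX and PO allocation.
\end{lemma}

The algorithm sorts the chores and runs $\lpt$ $O(m)$ times, so it takes polynomial time. Hence \cref{lem:cases} proves \cref{thm:types}.

\subsection{Analysis of \cref{alg:types}: Proofs}
\begin{proof}[Proof of \cref{lem:lpt}]
Assume that $Y$ is nonempty, and let $j^*$ be the last chore added to it. Then $j^*$ is a cheapest chore of $Y$. Just before it was added, $Y\setminus j^*$ was a cheapest bundle, and bundles only grow. So $d_X(Y\setminus j)\le d_X(Y\setminus j^*)\le\ell$ for all $j\in Y$. If $|Y|\ge2$, then each chore of $Y$ lies in some set $Y\setminus j$, so it costs at most $\ell$. This gives $d_X(Y)\le2\ell$.
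\end{proof}

\begin{proof}[Proof of \cref{lem:jump}]
By \cref{lem:lpt}, each chore of $H_X$ is alone in its bundle of $\lpt_X(S)$. The other $q=n_X-|H_X|$ bundles partition $L_X$. One of them costs exactly $\ell$, so $q\ge1$, and each costs at most $2\ell$. Hence $d_X(L_X)\le(2q-1)\ell$.

At least $q-1$ bundles of $\lpt_X(S+g)$ contain no chore of $H_X+g$, and each of them costs at least $\ell'$. Therefore $(q-1)\ell'\le(2q-1)\ell$. For $q\ge2$ this gives $\ell'\le3\ell$, contrary to our assumption. So $q=1$, which means that $|H_X|=n_X-1$ and $d_X(L_X)=\ell$.

Finally, fix $j\in H_X+g$. The other $n_X-1$ chores of $H_X+g$ miss some bundle of $\lpt_X(S+g)$. That bundle is contained in $L_X+j$, so $\ell'\le\ell+d_X(j)$.
\end{proof}

\begin{proof}[Proof of \cref{lem:cross}]
After rescaling, \eqref{eq:pivot} reads $a'\ge b$. If $t=1$, then $a=0\le b'$. Otherwise \eqref{eq:pivot} fails at $t-1$. In the original scale this gives $\ell_A(S_A)<r_{t-1}\,\ell_B(S_B+g)\le r_t\,\ell_B(S_B+g)$, and so $a<b'$.
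\end{proof}

\begin{proof}[Proof of \cref{lem:cases}]
In each case we need to check fairness only for agents with at least two chores. After Line 2 we have $a\le b$.

\paragraph{Case 1.} Suppose $a'\le3b$. Every chore is well placed, so the allocation is PO by \cref{lem:po}(i). Since $b\le a'$, every bundle has payment at least $b$. By \cref{lem:lpt}, every agent's disutility after dropping any chore is at most $a'\le3b$. So the allocation is $3$-EFX.

\medskip\noindent In the remaining cases $a'>3b\ge3a$, so \cref{lem:jump} applies to $S_A$ and gives
\begin{equation}\label{eq:A}
|H_A|=n_A-1,\qquad p(L_A)=a\le b,\qquad p(j)>2b\ \text{ for all } j\in H_A+g .
\end{equation}

\paragraph{Case 2a.} Suppose $b'\le3b$ and $d_B(L_A)\ge b$. Again every chore is well placed, so the allocation is PO. The owner of $L_A$ has disutility $a$. Every other bundle has payment at least $a$, by \eqref{eq:A} and because $a\le b'$. So she envies nobody.

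An agent of $N_B$ has disutility at most $b'$ after dropping any chore. The bundles of her own group cost her at least $b'$. The bundles of $N_A$ cost her at least $b\ge b'/3$, by \eqref{eq:A} and the assumption on $L_A$. So the allocation is $3$-EFX.

\paragraph{Case 2b.} Suppose $b'\le3b$ and $d_B(L_A)<b$. The agent of $N_B$ who receives $L_A$ has disutility below $2b$. By \cref{lem:lpt}, every other agent of $N_B$ with at least two chores has disutility at most $2b$. Every bundle costs an agent of $N_B$ at least $b$, and the agents of $N_A$ hold single chores. So the allocation is $2$-EFX.

For efficiency we apply \cref{lem:po}(ii) with $\theta=2b$. A chore with payment above $2b$ does not belong to $L_A$. If it lies in $H_A+g$, it is the only chore of an agent of $N_A$. If it lies in $S_B$, it is alone in its bundle of $\lpt_B(S_B)$ by \cref{lem:lpt}. That bundle is not a cheapest one, so it does not receive $L_A$. In both situations the chore is well placed. By \eqref{eq:A}, the agents who hold no such chore all belong to $N_B$, and each of them has disutility at most $2b$. Thus the allocation is PO.

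\medskip\noindent In the last two cases $b'>3b$, so \cref{lem:jump} also applies to $S_B$. It gives $|H_B|=n_B-1$, $p(L_B)=b$, and $p(j)>2b$ for all $j\in H_B+g$. Let $H=(H_A\cup H_B)+g$. Together with \eqref{eq:A} we obtain $P>2b$, and so
\begin{equation}\label{eq:both}
p(j)\ge P\ \text{ for all } j\in H,\qquad p(L_A)<P/2,\qquad p(L_B)<P/2 .
\end{equation}
These facts are symmetric in $A$ and $B$, so they still hold after the second renaming.

\paragraph{Case 3a.} Suppose $d_A(L_B)\ge P/2$. Every chore is well placed, so the allocation is PO. The owner of $L_B$ has disutility below $P/2$, and every other bundle contains a chore of $H$. So she envies nobody. The owner of $h$ has disutility $P+p(L_A)<3P/2$. Every other bundle either contains a chore of $H$ or equals $L_B$, so it costs her at least $P/2$. The remaining agents hold single chores, and the allocation is $3$-EFX.

\paragraph{Case 3b.} Suppose $d_A(L_B)<P/2$. By \eqref{eq:both}, the owner of $L_A\cup L_B$ has disutility $\theta=p(L_A)+d_A(L_B)<P$. Every other agent holds a single, well-placed chore of $H$. So the allocation is EFX. The chores with payment above $\theta$ are exactly those of $H$, and \cref{lem:po}(ii) shows that the allocation is PO.
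\end{proof}

\section{Discussion}
We asked whether Pareto-optimality is compatible with a constant-factor approximation of EFX for positive additive chores. With unequal weights it is not, for any number of agents, and for two agents the loss is $(\rho/2)^{1/3}$ up to an additive constant. With equal weights and two types of agents, a factor of $3$ can be attained in polynomial time.

Our results do not decide the case of equal weights and arbitrary disutilities. The lower bound needs an agent whose weight is large enough to carry the whole ladder. \cref{alg:types} needs the chores to be ordered by a single ratio. A natural next step is a bound that depends only on the number of agent types. It would also be interesting to know whether the factor $3$ can be lowered to $2$, and whether the exponent $1/3$ remains correct for every fixed number of agents.

\appendix
\section{Examples}\label{app:examples}
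\begin{example}\label{ex:zero}
\emph{With zero disutilities, no approximation of EFX is compatible with PO.}
Take two symmetric agents and three chores $h,j_1,j_2$. Chore $h$ costs $K$ to both agents. Chore $j_i$ costs $0$ to agent $i$ and $1$ to the other agent. Every PO allocation gives $j_i$ to agent $i$. After dropping her zero-cost chore, the owner of $h$ still has disutility $K$, while the other bundle costs her $1$.
\end{example}

\begin{example}\label{ex:fpo}
\emph{PO cannot be replaced by fPO in \cref{thm:types}.}
Take two symmetric agents with the following disutilities.
\begin{center}
\begin{tabular}{|c||c|c|c|}\hline
 & $j_1$ & $h$ & $j_2$\\\hline
agent $1$ & $1$ & $K$ & $2$\\\hline
agent $2$ & $2$ & $K$ & $1$\\\hline
\end{tabular}
\end{center}
The ratio $d_1/d_2$ strictly increases from left to right. If agent $1$ holds a chore to the right of a chore of agent $2$, a small fractional exchange helps both. So in an fPO allocation agent $1$ holds a prefix of $(j_1,h,j_2)$. The owner of $h$ then has a second chore, and the other bundle costs her at most $2$. Hence no fPO allocation is $\alpha$-EFX for $\alpha<K/2$.
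\end{example}

\begin{example}\label{ex:k}
\emph{Dropping more chores does not help asymmetric agents.}
Fix $k\ge1$, and require the $\alpha$-wEFX inequality only after an agent drops any $k$ of her chores. Agents with at most $k$ chores are exempt. Let $\rho\ge k(k+1)(\alpha+1)^3$. Take agents $1$ and $2$ of \cref{sec:lower}, now with $k$ copies of $e$, and choose $\eta>0$ small enough that $d_1(M)<K+1$. Consider a PO allocation $\x$.

If $|\x_1|>k$, then $\x_1$ contains a rung. Agent $1$ violates the condition by dropping $k$ other chores, as in Case 1 of \cref{thm:lower}.

Suppose that $|\x_1|\le k$. If $g_t\in\x_1$ and $g_{t-1}\notin\x_1$ for some $t\ge2$, then agent $2$ holds a copy of $e$, and the exchange of Case 2 contradicts PO. So the rungs in $\x_1$ form an initial segment, and $d_2(\x_1)\le k(k+1)/2$. The bound on $\rho$ gives $\rho/\alpha-1\ge k(k+1)(\alpha^2+5)$, and in particular $K>2k$. After dropping $g_{k+1},\dots,g_{2k}$, agent $2$ still has disutility at least
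\[
\frac{K(K+1)}{2}-k(2k+1)>\frac{\rho}{2\alpha}\,k(k+1)(\alpha^2+5)-k(2k+1)>\alpha\rho\cdot\frac{k(k+1)}2 .
\]
So agent $2$ violates the condition.
\end{example}

\end{document}
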